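# The minimal local time of a one-dimensional random walk: integral tests, a limit law, and general steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n)$ be the least number of visits to a site visited by a random walk up to time $n$. Feng and Hao proved that $\limsup f(n)/\log\log n=1/\log 2$ for simple random walk on $\mathbb Z$. We give an exact integral test for the upper functions of $f$ and an exact test for the lower functions of its running maximum. We also prove a limit law with an explicit constant. Finally, we extend the Feng–Hao law to every centred walk with bounded steps, where the constant is given by a variational formula.

## 1. Introduction

Let $S$ be a random walk on $\mathbb Z$ with $S_0=0$, and let $\xi(x,n)=\#\{0\le i\le n:S_i=x\}$. Put
$$f(n)=\min\{\xi(x,n):\xi(x,n)>0\},\qquad F(n)=\max_{m\le n}f(m),\qquad \tau_r=\min\{n:f(n)\ge r\}.$$
We write $\lg$ for the logarithm to base 2.

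**Known results.** For simple random walk, Erdős and Révész [5, 6] conjectured that $\limsup f(n)=2$. Tóth [12] showed that $\limsup f(n)=\infty$, and Révész [11, Theorem 13.12] proved $f(n)=O(\log n)$. The best previous result is due to Feng and Hao [7] (see also the account in [8]):
$$\limsup_{n\to\infty}\frac{f(n)}{\log\log n}=\frac1{\log2}\quad\text{a.s.}\tag{1}$$
I know of no sharper result, and of no analogue for other one-dimensional walks.

**New results.**

**Theorem 1.** *Let $S$ be simple random walk.*

**(a)** *For every nondecreasing sequence $a(n)$,*
$$\mathbb P\big(f(n)\ge a(n)\text{ i.o.}\big)=0\text{ or }1\quad\text{according as}\quad\sum_n\frac{2^{-a(n)}}n<\infty\ \text{ or }=\infty.$$

**(b)** *As $r\to\infty$, $2^{-r-1}\log\tau_r$ converges in law to an exponential variable of mean 1. Moreover,*
$$\sup_{r\in\mathbb N}\big|\mathbb P(F(n)<r)-\exp(-2^{-r-1}\log n)\big|\longrightarrow0\qquad(n\to\infty).$$

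**(c)** *For every nondecreasing positive sequence $x_r$,*
$$\mathbb P\big(\log\tau_r>2^{r+1}x_r\text{ i.o.}\big)=0\text{ or }1\quad\text{according as}\quad\sum_re^{-x_r}<\infty\ \text{ or }=\infty.$$

*In particular, almost surely,*
$$\limsup_{n\to\infty}\frac{f(n)-\lg\log n}{\lg\log\log n}=1,\qquad \liminf_{n\to\infty}\big(F(n)-\lg\log n+\lg\log\log\log n\big)=-2.\tag{2}$$

Now let the step $X$ have any law $\mu$ satisfying

**(H)** $\mu$ has mean zero, and its support lies in $[-K,K]$ and generates $\mathbb Z$.

The range of the walk may now have holes. Write $Pu(x)=\mathbb E\,u(x+X)$. Let $\mathcal A$ be the family of cofinite subsets $A$ of $\mathbb Z_{\ge0}$ such that $0\in A$ and the walk can go from any site of $A$ to any other without leaving $A$. For example, $\mathbb Z_{\ge0}\in\mathcal A$. Define
$$\Lambda(A)=\sup_u\sum_{x\in A}\log\frac{u(x)}{Pu(x)},\qquad \lambda=\inf_{A\in\mathcal A}\Lambda(A).$$
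The supremum is over functions $u$ that vanish off $A$ and satisfy $u>0$ and $Pu\le u$ on $A$.

In Section 2 we define a random variable $Z$, the minimal local time of the walk seen from an extreme point. Put $p(t)=\mathbb P(Z\ge t)$.

**Theorem 2.** *Assume (H). Then $\frac12\mathbb E|X|\le\lambda<\infty$, and almost surely*
$$\limsup_{n\to\infty}\frac{f(n)}{\log\log n}=\lim_{n\to\infty}\frac{F(n)}{\log\log n}=\frac1\lambda .$$
*Moreover, $p(r)=e^{-\lambda r+o(r)}$, and $\frac12p(r)\log\tau_r$ converges in law to an exponential variable of mean 1. The test in Theorem 1(a) holds with $p(a(n))$ in place of $2^{-a(n)}$.*

Let $q$ be the probability that the walk returns to 0 before becoming negative. For simple random walk $\lambda=\log2=\log(1/q)$, so the constant is determined by the extreme site alone. This fails in general. For steps uniform on $\{\pm1,\dots,\pm K\}$ we have $q\ge1/(4K)$ and $\lambda\ge(K+1)/4$, so $\lambda>\log(1/q)$ when $K\ge16$.

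Both theorems rest on a reduction to independent variables.

**Theorem 3.** *Assume (H). On an extension of the probability space there are stopping times $T_1<T_2<\cdots$ and independent copies $Z_1,Z_2,\dots$ of $Z$ such that, almost surely, $\log T_j=2j+o(j^{2/3})$ and*
$$Z_j\le\max_{T_{j+1}\le n\le T_{j+2}}f(n)\le\max(Z_j,Z_{j+1})\qquad\text{for all large }j.$$

**Credit for methods.** The alternating stopping times and the splitting of the path at its extreme point follow [7]. The branching description of edge crossings is Knight's [10], and was applied to this problem in [12, 7]. Walks conditioned to stay positive are classical [1]. Section 7 uses the standard tilting method of Donsker and Varadhan [3]. We do not use (1).

## 2. Preliminaries and the variable $Z$

We assume (H) throughout. Constants $c,C>0$ depend only on $\mu$ unless stated otherwise. Everything proved for $S$ also applies to $-S$. The *weight* $w(\omega)$ of a finite path is the product of the $\mu$-probabilities of its steps.

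The walk is irreducible and recurrent. Fix $K_0$ such that any two sites at distance at most $K$ are joined by a path of positive weight and length in $[1,K_0]$. For integers $a,b\ge1$, optional stopping gives
$$\mathbb P_0\big(S\text{ enters }(-\infty,-a]\text{ before }[b,\infty)\big)=\frac{b+\beta}{a+b+\alpha+\beta}\quad\text{for some }\alpha,\beta\in[0,K].\tag{3}$$

**Lemma 4.** *Let $|x-y|\le K$ and $D,s\ge1$. Then*
$$\mathbb P_y\big(S\text{ visits }x\text{ fewer than }s\text{ times before leaving }(x-D,x+D)\big)\le Cs/D.$$
*If $\varphi\ge0$ and $P\varphi=\varphi$ on $(x-D,x+D)$, then $\varphi(y)\ge(1-C/D)\varphi(x)$.*

*Proof.* We may assume $D$ is large. Divide the walk into trials. A trial starts in $[x-K,x+K]$, makes $K_0$ steps, and continues until the walk is again in that interval. Each trial hits $x$ at a positive time with probability at least $c$. By (3), it leaves $(x-D,x+D)$ with probability at most $C/D$.

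The expected number of trials needed to hit $x$ is at most $1/c$. So the walk leaves $(x-D,x+D)$ before hitting $x$ at a positive time with probability at most $C/D$. The first claim follows by the strong Markov property and a union bound. The second follows by optional stopping. ∎

Let $\sigma=\min\{n\ge1:S_n\le0\}$ and $h(x)=x-\mathbb E_xS_\sigma$ for $x\ge0$. Then $h>0$, $x\le h(x)\le x+K$, and $h(x)=\mathbb E_x[h(S_1);S_1>0]$. The *valley* consists of three independent paths:

- $V^+$ is the Markov chain started at 0 with transition probabilities $\mu(y-x)h(y)/h(x)$, $y\ge1$.
- $V^-$ is the same chain built from $-S$.
- $\gamma$ is a path from 0 to 0 in $\mathbb Z_{\ge0}$, possibly of length zero, with $\mathbb P(\gamma=\omega)=(1-q)w(\omega)$.

Let $\mathcal L(x)$ be the total number of visits to $x$ by these paths, not counting time 0 of $V^\pm$. Define
$$Z=\min\{\mathcal L(x):\mathcal L(x)>0\}.$$
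Replacing $S$ by $-S$ exchanges $V^+$ and $V^-$ and reverses $\gamma$. So it does not change the law of $\mathcal L$.

**Lemma 5.** *Let $k,s,H$ be positive integers.*

(a) *$\mathbb P(\mathcal L(0)>s)=q^s$. The probability that $\gamma$ begins with a given path $\eta$ is at most $w(\eta)$. Also $\mathbb P(\max\gamma>H)\le C/H$.*

(b) *From $y>k$, the chain $V^\pm$ ever enters $[1,k]$ with probability at most $(k+K)/y$. Also $V_n^\pm\to\infty$.*

(c) *The probability that some $x>k$ is visited fewer than $s$ times by each of $V^+$ and $V^-$ is at most $Cs^2/k$.*

*Proof.* (a) The excursions from 0 in $\mathbb Z_{\ge0}$ have total weight $q$. The paths in $\mathbb Z_{\ge0}$ from any given site to 0 have total weight at most $1/(1-q)$. This gives the first two claims, and the third follows from (3).

(b) The probability is at most $\max_{[1,k]}h/h(y)$. The chain leaves every finite set, so this bound shows that it tends to infinity.

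(c) Let $x$ be large. The chain $V^\pm$ comes within $K$ of $x$. From then until it leaves $(x/2,3x/2)$, its law has bounded density with respect to that of $\pm S$. By Lemma 4 it visits $x$ fewer than $s$ times with probability at most $Cs/x$. By independence, it remains to sum $(Cs/x)^2$ over $x>k$. ∎

## 3. One crossing of the range

Fix an integer $\ell\ge1$. Let $T=\min\{n:S_n>\ell\}$ and $d=-\min_{n\le T}S_n$.

**Lemma 6.** *For all positive integers $k,s$:*

(a) *$\mathbb P(d\ge t)=(1+O(1/\ell))\,\ell/(\ell+t)$, uniformly in $t>0$.*

(b) *$\mathbb P\big(\xi(x,T)<s\text{ for some }x\in[-d+k,0]\big)\le Cs^2/k$.*

(c) *$\mathbb P(\xi(x,T)<s)\le Cs/(\ell+1-x)$ for $0\le x\le\ell$.*

(d) *The probability that $S$ visits $(-\infty,0]$ between its first entrance into $[\ell-k,\infty)$ and time $T$ is at most $Ck/\ell$.*

(e) *The laws of $(\xi(-d+x,T))_{0\le x\le k}$ and $(\mathcal L(x))_{0\le x\le k}$ are within $Ck/\sqrt\ell$ in total variation.*

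*Proof.* Parts (a) and (d) follow from (3). For (c), apply Lemma 4 at the first entrance into $[x,\infty)$.

(b) Fix $x\le0$ and put $D=\ell+1-x$. If $x\ge-d+k$ and $\xi(x,T)<s$, then three things happen in succession.

1. The walk enters $(-\infty,x]$ before time $T$.
2. It then enters $(-\infty,x-k]$, having made fewer than $s$ visits to $x$.
3. From its next entrance into $[x,\infty)$, it exceeds $\ell$ having made fewer than $s$ visits to $x$.

By (3), Lemma 4 and the strong Markov property, this has probability at most $C(\ell/D)(s/k)(s/D)$. Sum over $D>\ell$.

(e) Put $L=\lfloor\sqrt\ell\rfloor$. We may assume that $L$ is large and $k<L$. By (a), $\mathbb P(d<3L)\le C/L$.

Condition on $d=m\ge3L$, shift the path up by $m$, and put $H=\ell+m$. Cut the path at its first and last visits to 0. Weights multiply, so the three pieces are independent. The middle piece has the law of $\gamma$ conditioned on $\max\gamma\le H$. This is within $C/\ell$ of the law of $\gamma$.

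Now consider the last piece and the time reversal of the first piece. Both start at 0 and then stay positive. For each, the initial segment $\eta$ up to the first entrance into $[L,\infty)$ has probability proportional to its weight (for $S$ and $-S$ respectively) times $\varphi(y)$. Here $y$ is the endpoint of $\eta$, and:

- for the last piece, $\varphi(y)$ is the probability that $S$, started at $y$, exceeds $H$ before entering $(-\infty,0]$;
- for the reversed first piece, $\varphi(y)$ is the Green function from $y$ to $m$ of $-S$ killed outside $[1,H]$.

The same description holds for $V^\pm$, with $\varphi$ the corresponding function $h$. Set each $\varphi$ equal to zero on $(-\infty,0]$. It is then harmonic on $[1,3L)$ for the relevant walk. By Lemma 4, its values on $[L,L+K)$ agree up to a factor $1+O(1/L)$. So the two initial segments can be coupled with those of $V^+$ and $V^-$, with failure probability $O(1/L)$.

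Given $\eta$, each of these four paths later enters $[1,k]$ with probability at most $\max_{[1,k]}\varphi/\varphi(y)$. By optional stopping and (3),
$$\max_{[1,k]}\varphi\le(Ck/L)\max_{[L,L+K)}\varphi .$$
So this probability is $O(k/L)$, which proves (e). ∎

## 4. Filling in the moving end of the range

For $f(n)$ to be large, both ends of the range must be well visited. The next lemma shows that the end where the walk currently is poses no obstacle.

**Lemma 7.** *Let $j$ be large, $s=\lceil(\log j)^2\rceil$ and $W=j^7$. With probability at least $1-j^{-2}$ there is a time $n$, before $S$ enters $(-\infty,-e^{j/3}]$, at which*
$$\xi(x,n)\ge s\quad\text{for all }x\in[-W,0]\text{ and all visited }x>0.\tag{4}$$

*Proof.* Call a site *thick* once it has been visited $s$ times. Put $\kappa=C_1s^2$, where $C_1$ is a large integer constant.

*Trials.* A trial of size $R\ge\kappa$ starts when the walk is at its running maximum $z$. In the first phase the walk runs until it enters $(-\infty,z-R]$, say at $z'$. In the second phase it runs until it goes below $z'-R$. The trial succeeds if:

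- the first phase does not exceed $z+R$;
- the maximum $M$ of the second phase lies in $[z'+3R,z'+4R]$;
- the second phase visits every site of $[z',M-\kappa]$ at least $s$ times.

Apply (3) to the first phase, and Lemma 6(a),(b) for $-S$ with $\ell=R$ to the second. If $C_1$ is large, the trial succeeds with conditional probability at least some $c_1>0$. On success, $M$ is the running maximum and $M\le z+3R$. We therefore stop the trial, as a failure, if the walk exceeds $z+3R$.

*Rounds.* A round starts with a level $y$ such that all sites of $[-W,y]$ are thick and the running maximum is at most $y+2W$. The first round starts at time 0 with $y=-W-1$.

Put $R_i=5^iW$. For $i=1,2,\dots$, start a trial of size $R_i$ when the walk first exceeds $y+R_i-K$, until one trial succeeds. Each trial is over by the time the next should start, and each has $z'\le y$. So after the successful trial, all sites of $[-W,M-\kappa]$ are thick.

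Now wait until the walk enters $[M-K,M]$. Choose a closed path from its position that has positive weight, has length at most $C\kappa$, and visits all of $[M-\kappa,M]$. The walk next traverses this path $s$ times in a row with probability at least $e^{-C\kappa s}\ge e^{-C's^3}$. If it does, (4) holds at the end of the traversals.

In either case, end the round after the number of steps that these traversals would take. Start the next round with $y=M-\kappa$. This is allowed because $\kappa s=o(W)$.

*Conclusion.* Run $N=\lceil e^{\sqrt j}\rceil$ rounds and put $I=\lfloor j/20\rfloor$. Outside an event of probability
$$\exp(-Ne^{-C's^3})+N(1-c_1)^I=o(j^{-2}),$$
some round achieves (4) and no round uses more than $I$ trials. In that case the walk stays below $N(4R_I+2W)\le e^{j/6}$ during all the rounds. By (3), it enters $(-\infty,-e^{j/3}]$ before exceeding $e^{j/6}$ with probability $O(e^{-j/6})$. ∎

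## 5. Proof of Theorem 3

Let $T_0=0$. For odd $j$, let $T_j$ be the first time the walk exceeds $\max_{n\le T_{j-1}}S_n$. For even $j\ge2$, let $T_j$ be the first time it goes below $\min_{n\le T_{j-1}}S_n$. Let $\ell_j\ge j$ be the diameter of the range at time $T_j$.

Call $[T_j,T_{j+1}]$ *epoch $j$*. In the *coordinates of epoch $j$*, space is translated, and reflected if $j$ is odd, so that at time $T_j$ the walk is at 0 and its range has convex hull $[0,\ell_j]$. Given $\mathcal F_{T_j}$, the epoch is then the path of Section 3 for $S$ or $-S$, with $\ell=\ell_j$. Let $d_j$ be its depth $d$. Then $1\le\ell_{j+1}-\ell_j-d_j\le K$.

**Growth of $T_j$.** By Lemma 6(a),
$$\mathbb P\big(\log(1+d_j/\ell_j)\ge t\mid\mathcal F_{T_j}\big)=(1+O(1/j))e^{-t}.$$
So $\log(\ell_{j+1}/\ell_j)$ has conditional mean $1+O(1/j)$ and bounded conditional variance. Martingale convergence and Kronecker's lemma give $\log\ell_j=j+o(j^{2/3})$ a.s.

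By the laws of the iterated logarithm [9, 2], almost surely
$$c\sqrt{n/\log\log n}\le\max_{i\le n}|S_i|\le C\sqrt{n\log\log n}$$
for large $n$. Hence $\log T_j=2j+o(j^{2/3})$. In the Borel–Cantelli arguments below, we may restrict epoch $j$ to the $\mathcal F_{T_j}$-measurable event $e^{j/2}\le\ell_j\le e^{2j}$.

**The variables $Z_j$.** Put $s_j=\lceil(\log j)^2\rceil$ and $k_j=j^3$. The *window* of epoch $j$ is $[-d_j,-d_j+k_j]$. Let $Z_j'$ be the least positive number of visits made during epoch $j$ to a site of its window.

If $\mathcal L(0)\le s_j$ and $\mathcal L(x)\ge s_j$ for all $x>k_j$, then the minimum defining $Z$ is attained in $[0,k_j]$. So by Lemmas 5 and 6(e), the conditional law of $Z_j'$ given $\mathcal F_{T_j}$ is within total variation distance
$$Ck_je^{-j/4}+q^{s_j}+Cs_j^2/k_j$$
of the law of $Z$. These bounds are summable.

Take independent uniform variables $U_j$, independent of the walk, and put $\mathcal G_j=\mathcal F_{T_j}\vee\sigma(U_1,\dots,U_{j-1})$. Conditionally on $\mathcal G_j$, use $U_j$ to couple $Z_j'$ maximally with a variable $Z_j$ having the law of $Z$. Then $Z_j$ is $\mathcal G_{j+1}$-measurable and independent of $\mathcal G_j$. So the $Z_j$ are i.i.d.

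**Typical epochs.** Almost surely the following hold for all large $j$, in the coordinates of epoch $j$.

1. $Z_j'=Z_j\le s_j$ and $d_j>k_j$.
2. In epoch $j$, the walk does not visit $(-\infty,0]$ after entering $[\ell_j-k_j,\infty)$.
3. Every site of $[-d_j+k_j,0]$ is visited at least $s_{j+1}$ times in epoch $j$.
4. At most $k_j$ sites of $[0,\ell_j]$ are visited fewer than $s_{j+1}$ times in epoch $j$.
5. Every site of $[0,\ell_j-j^6]$ has been visited at least $s_j$ times by time $T_{j+1}$.
6. The conclusion of Lemma 7 holds for the walk restarted at $T_{j+1}$.

Each item follows from Borel–Cantelli. Items 1–3 use the coupling and Lemmas 5(a) and 6(a),(b),(d). Item 6 uses Lemma 7. By Lemma 6(c) and Markov's inequality, item 4 fails with probability at most $Cs_{j+1}\log\ell_j/k_j\le Cs_{j+1}/j^2$.

For item 5, apply items 3 and 4 to epoch $j-1$. They show that eventually at most $3k_j$ sites of $[0,\ell_j]$ have fewer than $s_j$ visits at time $T_j$. On this $\mathcal F_{T_j}$-measurable event, Lemma 6(c) bounds the conditional probability that item 5 fails by $Ck_js_j/j^6$. This is summable.

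**Lower bound.** Let $n\ge T_{j+1}$ be the time given by item 6. During $[T_{j+1},n]$ the walk stays above $\ell_j-e^{j/3}>0$, so $n\le T_{j+2}$. At time $n$, every visited site in the window of epoch $j$ has at least $Z_j$ visits. By items 3, 5 and 6, every other visited site has at least $s_j\ge Z_j$ visits. Thus $f(n)\ge Z_j$.

**Upper bound.** By item 1, each window is unvisited before its own epoch. Let $T_{j+1}\le n\le T_{j+2}$, and use the coordinates of epoch $j+1$. The window of epoch $j$ lies in $[\ell_{j+1}-k_{j+1},\infty)$.

If the walk has not entered this half-line during $[T_{j+1},n]$, then $f(n)\le Z_j$. If it has, then by item 2 all visits of epoch $j+1$ to its own window have already been made. In that case $f(n)\le Z_{j+1}$. ∎

## 6. The tail of $Z$ for simple random walk

**Proposition 8.** *For simple random walk and integer $r\to\infty$, $p(r)=2^{-r}(1+O(r^{-1/3}))$.*

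*Proof.* Let $2v_x$ be the total number of crossings of the edge $\{x,x+1\}$ by $\gamma$, $V^+$ and $V^-$. Then
$$\mathcal L(0)=v_0,\qquad\mathcal L(x)=v_{x-1}+v_x\ \ (x\ge1),\qquad\mathbb P(v_0=v)=2^{-v}\ \ (v\ge1).$$

The path $\gamma$ consists of $G$ independent upward excursions, where $\mathbb P(G=i)=2^{-i-1}$ for $i\ge0$. An upward excursion is a step up, a shifted copy of $\gamma$, and a step down. Likewise, splitting at the last visit to 1 shows that $V^\pm$ is a step up, a shifted copy of $\gamma$, and an independent shifted copy of $V^\pm$.

Above level $x$ there are $v_x-1$ excursions and two infinite paths. Hence $(v_x)$ is a Markov chain, with
$$v_{x+1}=1+\sum_{i=1}^{v_x+1}G_{x,i}$$
for independent copies $G_{x,i}$ of $G$. Its transition probability from $v$ to $m\ge1$ is $\binom{v+m-1}{v}2^{-v-m}$. Since $\frac1m\binom{v+m-1}{v}=\frac1v\binom{v+m-1}{m}$, we get
$$\mathbb E[1/v_{x+1}\mid v_x=v]=(1-2^{-v})/v.\tag{5}$$

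For $v\ge r$, let $b(v)=\mathbb P(v_{x-1}+v_x<r\text{ for some }x\ge1\mid v_0=v)$. We claim that, uniformly in $v\ge r$,
$$b(v)=\frac r{2v}+O(r^{-1/3}).\tag{6}$$
The event defining $b(v)$ forces some $v_x<r/2$. By (5), $1/v_x$ is a supermartingale, so $b(v)\le r/(2v)$.

For the lower bound, condition on $v_0=v$. Put $\Delta=r^{2/3}$, $a=r/2-\Delta$, $n=r^3$, and $\zeta=\min\{x:v_x\le a\}$. Let $B$ be the event that for some $1\le x\le n$,
$$v_{x-1}>a\quad\text{and}\quad v_x\le\min(a,v_{x-1}-\Delta).$$
Since $G\ge0$, $\mathbb EG=1$ and $\mathbb EG^2=3$, we have $\mathbb Ee^{-tG}\le e^{-t+3t^2/2}$ for $t\ge0$. Chernoff's bound gives
$$\mathbb P(v_x\le m-t\mid v_{x-1}=m)\le e^{-t^2/(6(m+1))}.$$
Taking $t=\max(\Delta,m-a)$ yields $\mathbb P(B)\le ne^{-cr^{1/3}}$.

On $\{\zeta\le n\}\setminus B$ we have $v_\zeta>a-\Delta$ and $v_{\zeta-1}+v_\zeta<2a+\Delta<r$. So (5) and optional stopping give
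$$\frac1v-n2^{-a}\le\mathbb E\frac1{v_{\zeta\wedge n}}\le\frac{b(v)}{a-\Delta}+\mathbb P(B)+\mathbb E\frac1{v_n}.$$
Now $v_n-1$ is at least the number of steps of $V^+$ from $n+1$ to $n$. This number is independent of $v_0$ and geometric with success probability $1/(n+1)$. Hence $\mathbb E[1/v_n]\le C(\log n)/n$. Multiplying the last display by $a-\Delta=r/2-2r^{2/3}$ proves (6).

Finally,
$$p(r)=\sum_{v\ge r}2^{-v}(1-b(v))=2^{1-r}\big(\tfrac12+O(r^{-1/3})\big).\qquad∎$$

## 7. The tail of $Z$ in general

**Proposition 9.** *Under (H), $\frac12\mathbb E|X|\le\lambda<\infty$ and $r^{-1}\log p(r)\to-\lambda$.*

*Proof.* For $A\in\mathcal A$, the choice $u=1_A$ gives
$$\Lambda(A)\ge\sum_{x\in A}\mathbb P_x(S_1\notin A)\ge\sum_{k\ge1}k\,\mu(-k)=\tfrac12\mathbb E|X|.$$
The second inequality holds because each residue class modulo $k$ has a least element in $A$.

Below, $\mathcal R=\{x:\mathcal L(x)>0\}$, and $\zeta_A$ is the exit time of $S$ from $A$. For $\theta\ge0$ we write $|\theta|=\sum_x\theta(x)$.

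**Step 1: an exponential bound.** Let $0\in A\subset\mathbb Z_{\ge0}$. Let $u$ be positive on $A$ and zero elsewhere. Let $\theta\ge0$ have finite support $E\subset A$, and suppose that $e^\theta Pu\le u$ on $A$. We claim that
$$\mathbb P(\mathcal R\subset A,\ \mathcal L\ge r\text{ on }E)\le e^{-|\theta|r+o(r)}.\tag{7}$$
Constants in this step may depend on $A,u,\theta$.

The process $u(S_n)\exp(\sum_{i<n}\theta(S_i))1_{n<\zeta_A}$ is a nonnegative supermartingale. If $\sum_{i\le n}\theta(S_i)$ first reaches $t>0$ at a time $n<\zeta_A$, then $S_n\in E$ and the supermartingale is at least $ce^t$. Thus
$$\mathbb P_x\Big(\sum_{i<\zeta_A}\theta(S_i)\ge t\Big)\le Ce^{-t}\qquad(x\in E\cup\{0\}).\tag{8}$$

For each of $\gamma,V^+,V^-$, consider the event that the path stays in $A$ and the sum of $\theta$ along it is at least $t$. Let $\eta$ be its initial segment up to the time this sum reaches $t$. It ends at some $x\in E$.

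For $\gamma$ and $V^+$, a given $\eta$ has probability at most $Cw(\eta)$. These weights add up to at most the probability in (8) for the starting point 0.

For $V^-$, a given $\eta$ has probability at most $C$ times the weight of its reversal. For fixed $x$, the reversals are distinct paths in $A$ from $x$, stopped at their first visit to 0. So their weights add up to at most the probability in (8) for the starting point $x$.

All three events therefore have probability at most $Ce^{-t}$. So on the event of staying in $A$, each of the three sums has finite exponential moments of every order below 1. Independence and Markov's inequality give (7).

**Step 2: the upper bound.** Fix a real number $\lambda'<\lambda$. Let $\mathcal K$ be the family of subsets of $\mathbb Z_{\ge0}$ that contain 0 and meet every block of $K$ consecutive nonnegative integers. It is compact in the product topology, and $\mathcal R\in\mathcal K$. We show that each $A\in\mathcal K$ has an $M$ such that
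$$\mathbb P\big(Z\ge r,\ \mathcal R\cap[0,M]=A\cap[0,M]\big)\le e^{-\lambda'r+o(r)}.\tag{9}$$

*Case 1: $A\in\mathcal A$.* Choose $u$ as in the definition of $\Lambda(A)$, and $M$ beyond all holes of $A$, so that $\theta=1_{A\cap[0,M]}\log(u/Pu)$ has $|\theta|>\lambda'$. Apply (7).

*Case 2: $A$ is cofinite in $\mathbb Z_{\ge0}$ but not in $\mathcal A$.* All sufficiently large sites communicate within $A$. Take $M$ beyond this threshold and beyond all holes of $A$. On the event in (9), the reversal of $V^-$, followed by $\gamma$ and $V^+$, is a path in $A$ from $+\infty$ to $+\infty$ through every site of $A\cap[0,M]$. This would force $A\in\mathcal A$. So the event has probability zero.

*Case 3: $A$ has infinitely many holes.* Each hole can be reached from a site of $A$ in at most $K_0$ steps. So infinitely many $x\in A$ have $\mathbb P_x(S_1\notin A)\ge c$. Put
$$A'=A\cup(M,\infty),\qquad u=1_{A'},\qquad\theta=(1-Pu)1_{A\cap[0,M]}.$$
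Then $e^\theta Pu\le u$ on $A'$, because $e^t(1-t)\le1$. Also $|\theta|>\lambda'$ for large $M$. Apply (7) to $A'$.

Finitely many of the cylinder sets in (9) cover $\mathcal K$. Letting $\lambda'\uparrow\lambda$ gives
$$\limsup r^{-1}\log p(r)\le-\lambda.\tag{10}$$

For the lower bound, fix $A\in\mathcal A$, $\varepsilon>0$, and $y\ge1$ with $[y,\infty)\subset A$.

**Step 3: covering distant sites.** A *sweep of size $R$* starts at or above $y+R/8$. It runs until the walk has entered, in succession, $(-\infty,y+R/2]$, $[y+3R,\infty)$, and $(-\infty,y+R/2]$ again. Call it *good* if it stays above $y$ and visits every site of $[y+R,y+2R]$ at least $R^{1/3}$ times.

By (3), the first requirement holds with probability at least $c$. Apply Lemma 4 to each of the last two legs. The second requirement then fails with probability at most $(R+1)(CR^{-2/3})^2$, which tends to 0. So for large $R$, a sweep is good with probability at least $c/2$. It ends above $y+R/4$, so it can be followed by a sweep of size $R$ or $2R$.

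Start at $y+D$. Make $\lceil rR^{-1/3}\rceil$ sweeps of each size $R=D,2D,4D,\dots$, up to the first $R\ge r^3$. They are all good with probability at least $\exp(-CrD^{-1/3}-C\log r)$. Fix $D$ so large that this is at least $e^{-\varepsilon r}$ for large $r$. On this event, the walk stays in $A$ and visits every site of $[y+D,r^3]$ at least $r$ times.

**Step 4: covering nearby sites.** Let $B=A\cap[0,y+D]$. For $x,x'\in B$, let $Q(x,x')$ be the probability that the next visit to $B$ of the walk started at $x$ is at $x'$ and occurs before $\zeta_A$. The matrix $Q$ is irreducible and substochastic.

For $\theta\in[0,\infty)^B$, let $\rho(\theta)$ be the Perron eigenvalue of $(e^{\theta(x)}Q(x,x'))$. The set $\{\rho\le1\}$ contains 0. It is compact, since every site lies on a cycle of $Q$. Let $\theta$ maximize $|\theta|$ on this set. Every maximizer has $\rho=1$, since otherwise a coordinate could be increased.

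Let $u>0$ be the corresponding right eigenvector. Extend $u$ to $A$ as the expected value of $u$ at the first visit to $B$, with value zero if the walk leaves $A$ first. Put $u=0$ off $A$. Then $u>0$ on $A$, $Pu=e^{-\theta}u$ on $B$, and $Pu=u$ on $A\setminus B$. Hence $|\theta|\le\Lambda(A)$.

The matrix $\tilde Q(x,x')=e^{\theta(x)}Q(x,x')u(x')/u(x)$ is stochastic and irreducible. Let $\nu$ be its stationary law, and put $\nu_*=\min\nu$. The formula for the derivative of a simple eigenvalue gives $\partial\rho/\partial\theta(x)=\nu(x)$ at $\theta$.

Suppose that $\theta(x)>0$ and $\nu(x)>\nu_*$. Moving a little mass of $\theta$ from $x$ to a minimizer of $\nu$ would then give a maximizer with $\rho<1$, which is impossible. Therefore $\sum_x\theta(x)\nu(x)=\nu_*|\theta|$.

Run the $\tilde Q$-chain $(x_i)$ from 0 for $n=\lceil(1+\varepsilon)r/\nu_*\rceil$ steps. By the ergodic theorem, with probability tending to 1 it visits every site of $B$ at least $r$ times and satisfies $\sum_{i<n}\theta(x_i)\le(1+\varepsilon)|\theta|r+\varepsilon r$. Also,
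$$\prod_{i<n}Q(x_i,x_{i+1})=\frac{u(x_0)}{u(x_n)}\,e^{-\sum_{i<n}\theta(x_i)}\prod_{i<n}\tilde Q(x_i,x_{i+1}).$$
So for large $r$, with probability at least $\exp(-(1+\varepsilon)|\theta|r-2\varepsilon r)$, the walk up to its $n$th return to $B$ stays in $A$ and visits every site of $B$ at least $r$ times.

**Step 5: the lower bound.** Let the walk perform Step 4, move within $A$ to $y+D$, perform Step 3, and return within $A$ to 0. The two connecting moves have probability bounded below independently of $r$. For the second move, wait until the walk enters $(y,y+K]$ and then prescribe a fixed path.

The resulting closed paths are the walk stopped at a stopping time, so their total weight equals the probability of this event. Hence, with probability at least $\exp(-(1+\varepsilon)|\theta|r-4\varepsilon r)$, the path $\gamma$ stays in $A$ and visits every site of $A\cap[0,r^3]$ at least $r$ times.

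Independently, $V^+$ and $V^-$ stay in $A$ with positive probability. To see this, fix $z\ge2(y+K)$. Let $V^+$ follow a shortest path of positive weight in $A$ from 0 to $z$. Let $V^-$ follow the reversal of such a path from $z$ to 0. Then apply Lemma 5(b).

By Lemma 5(c), outside an event of probability $C/r$, these two paths together visit every $x>r^3$ at least $r$ times. Therefore
$$\liminf r^{-1}\log p(r)\ge-(1+\varepsilon)|\theta|-4\varepsilon.$$
The right side is finite, so (10) shows that $\lambda<\infty$. Now use $|\theta|\le\Lambda(A)$, let $\varepsilon\downarrow0$, and optimize over $A$. ∎

## 8. Proofs of the main theorems

Let $J_r=\min\{j:Z_j\ge r\}$. It is geometric with parameter $p(r)>0$, and $J_r\to\infty$ a.s. By Theorem 3, $T_{J_r}\le\tau_r\le T_{J_r+2}$ for large $r$. Hence
$$\log\tau_r=2J_r+o(J_r^{2/3})\quad\text{a.s.}\tag{11}$$

**Proof of Theorem 2.** Proposition 9 gives the bounds on $\lambda$ and the asymptotics of $p(r)$. With Borel–Cantelli, it also gives $\max_{i\le j}Z_i\sim\lambda^{-1}\log j$ a.s. Since $\log\log T_j\sim\log j$, Theorem 3 yields $F(n)\sim\lambda^{-1}\log\log n$. The statement about $\limsup f(n)/\log\log n$ follows.

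The limit law follows from (11), since $p(r)J_r$ converges in law to an exponential variable of mean 1.

For the integral test, write $a(t)=a(\lfloor t\rfloor)$. By monotonicity, for any $c>0$ the series $\sum_np(a(n))/n$ and $\sum_jp(a(e^{cj}))$ converge or diverge together. Almost surely, $e^{j+1}\le T_{j+1}<T_{j+2}\le e^{3j}$ for large $j$.

If the series converge, then eventually $Z_j<a(e^j)$. So for large $j$ and $n\in[T_{j+1},T_{j+2}]$, we have $f(n)<a(e^{j+1})\le a(n)$.

If they diverge, then by independence $Z_j\ge a(e^{3j})$ infinitely often. Each such large $j$ gives an $n\in[T_{j+1},T_{j+2}]$ with $f(n)\ge a(n)$. ∎

**Proof of Theorem 1.** Part (a) and the convergence in law in (b) follow from Theorem 2 and Proposition 8.

For the uniform statement in (b), note that $\{F(n)<r\}=\{\tau_r>n\}$. Convergence to a continuous distribution function is uniform, which handles all large $r$. For each fixed $r$, both terms tend to 0 as $n\to\infty$.

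(c) First suppose that $0.9\log r\le x_r\le1.1\log r$. For large $r$, put
$$n_r^\pm=\lfloor2^r(x_r\pm1)\rfloor,\qquad E_r^\pm=\{J_r>n_r^\pm\}.$$
By (11), almost surely for large $r$, the event $E_r^+$ implies $\log\tau_r>2^{r+1}x_r$, which in turn implies $E_r^-$. By Proposition 8,
$$\mathbb P(E_r^\pm)=(1-p(r))^{n_r^\pm}\sim e^{-x_r\mp1}.$$
This settles the convergent case.

In the divergent case, drop the superscript $+$. For $t>r$ with $r$ large, we have $n_r\le\frac23n_t$ and
$$\mathbb P(E_r\cap E_t)=\mathbb P(E_r)(1-p(t))^{n_t-n_r}.$$
This is always at most $Cr^{-0.3}\,\mathbb P(E_r)$. When $t>r+r^{0.1}$, it equals $(1+o(1))\mathbb P(E_r)\mathbb P(E_t)$ uniformly as $r\to\infty$, because $p(t)n_r\to0$. So with $\Sigma_N=\sum_{r\le N}\mathbb P(E_r)\to\infty$,
$$\sum_{r,t\le N}\mathbb P(E_r\cap E_t)\le(1+o(1))\Sigma_N^2 .$$
By the Erdős–Rényi form of the Borel–Cantelli lemma [4], this implies $\mathbb P(E_r\text{ i.o.})=1$.

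For a general nondecreasing sequence, let $x_r'$ be the point of $[0.9\log r,1.1\log r]$ nearest to $x_r$.

If $\sum e^{-x_r}<\infty$, then monotonicity gives $x_r\ge\log r$ eventually. So $x_r'\le x_r$ eventually and $\sum e^{-x_r'}<\infty$. The special case applies.

If $\sum e^{-x_r}=\infty$, then also $\sum e^{-x_r'}=\infty$. Indeed, either $x_r'\le x_r$ eventually, or $x_r<0.9\log r$ for infinitely many $r$, and each such $r$ has $\sum_{t\le r}e^{-x_t'}\ge r^{0.1}$. Thus $\log\tau_r>2^{r+1}x_r'$ infinitely often. By the convergent case, only finitely many of these $r$ have $x_r'=1.1\log r$. For the others, $x_r'\ge x_r$. This proves (c).

The first formula in (2) is (a) with $a(n)=\lg\log n+c\lg\log\log n$. For the second, (c) gives
$$\limsup_{r\to\infty}\frac{\log\tau_r}{2^{r+1}\log r}=1\quad\text{a.s.},$$
and Theorem 2 gives $\log\log\log\tau_r\sim\log r$. So the eventually increasing function $\psi(n)=\lg(\log n/\log\log\log n)$ satisfies $\limsup_r(\psi(\tau_r-1)-r)=1$.

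Since $f(n+1)\le f(n)+1$, the interval $[\tau_{r-1},\tau_r)$ is nonempty, and $F=r-1$ on it. Hence
$$\liminf_n\,(F(n)-\psi(n))=\liminf_r\,(r-1-\psi(\tau_r-1))=-2.\qquad∎$$
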